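# A short proof that LexDFS takes linear time on chordal graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beisegel, Köhler, Scheffler and Strehler proved that lexicographic depth-first search (LexDFS), with any prescribed tie-breaking order, can be carried out in linear time on chordal graphs. We prove this in about a page, starting from the definitions. One induction shows that LexDFS and lexicographic breadth-first search (LexBFS) give every vertex the same set of earlier neighbours. Once these sets are known, LexDFS is a topological sort with a stack.

## 1. Introduction

Let $G=(V,E)$ be a finite simple graph with $n$ vertices and $m$ edges, given by adjacency lists. It is *chordal* if it has no induced cycle of length at least four. For a linear order $\rho$ of $V$, we write LexDFS$^+(\rho)$ for LexDFS with ties broken in favour of the vertex latest in $\rho$. In particular, the search starts at the last vertex of $\rho$.

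**Theorem** (Beisegel, Köhler, Scheffler and Strehler [1]). *Given a chordal graph $G$ and any linear order $\rho$ of its vertices, the LexDFS$^+(\rho)$ order of $G$ can be computed in time $O(n+m)$.*

**Previous work.** LexBFS is due to Rose, Tarjan and Lueker [9] and takes linear time on all graphs (see also [5]). LexDFS was introduced by Corneil and Krueger [4]. Krueger [8] implemented it in time $O(\min\{n^2,\,n+m\log n\})$, and [1] reports an unpublished $O(m\log\log n)$ algorithm of Spinrad. Köhler and Mouatadid [7] compute certain LexDFS orders of cocomparability graphs in linear time. We know of no linear-time algorithm for general graphs, and of no proof of the Theorem other than that in [1].

That proof has three stages.

1. It shows that LexBFS and LexDFS have the same set of "last-in" search trees on a chordal graph (see also [2]). To do so, it compares each search with a componentwise variant and applies a theorem of Berry, Krueger and Simonet [3] about these variants.
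2. It shows how to recover some LexDFS order from such a tree. This uses Tarjan's characterization of DFS trees [11], the four-point characterization of DFS orders [4], and an exchange argument.
3. It shows that the recovered order breaks ties as $\rho$ prescribes. This takes a further lemma and a case analysis using the four-point characterization of LexDFS orders [4].

**What is new.** Our contribution is the proof. The algorithm is a streamlined form of the one in [1], and the idea of running LexBFS first belongs to that paper.

We compare the two searches under the same $\rho$ from the outset (Lemma 2), so ties need no separate treatment. A single stack invariant then proves the algorithm correct. The componentwise variants, the theorem of [3], the theory of DFS trees, both four-point characterizations, the exchange argument and the case analysis are all unnecessary. The proof relies on no cited result, and it does not require $G$ to be connected.

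Sections 2 and 3 contain the whole proof. Section 4 gives consequences, including an answer to a question posed in [1].

## 2. The searches and the algorithm

Both searches visit the vertices one at a time. At any moment, the *label* $L(x)$ of an unvisited vertex $x$ is the set of its visited neighbours. In LexDFS$^+(\rho)$, an unvisited vertex $x$ *beats* an unvisited vertex $y$ if

- $L(x)\ne L(y)$ and the **last** visited vertex of the symmetric difference $L(x)\triangle L(y)$ lies in $L(x)$, or
- $L(x)=L(y)$ and $x$ is later than $y$ in $\rho$.

This is the usual lexicographic comparison of labels written as decreasing lists of visiting times, so it is a linear order. The search always visits the vertex that beats all other unvisited vertices. LexBFS$^+(\rho)$ is defined in the same way, with **first** in place of **last**. Plain LexDFS and LexBFS may break ties between equal labels arbitrarily.

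Let $\pi$ be the LexBFS$^+(\rho)$ order, and let $\sigma$ be the LexDFS$^+(\rho)$ order, which we want to compute. Let $P(x)$ be the set of neighbours of $x$ that precede $x$ in $\pi$. Call $x$ a *child* of $v$ if $v$ is the $\pi$-last vertex of $P(x)$.

> **Algorithm.**
>
> 1. Compute $\pi$.
> 2. Sort the vertices lexicographically by their sets $P(x)$. That is, put $x$ after $y$ if the $\pi$-last vertex of $P(x)\triangle P(y)$ lies in $P(x)$, or if $P(x)=P(y)$ and $x$ is later than $y$ in $\rho$.
> 3. Push the vertices with $P(x)=\emptyset$ onto a stack, in sorted order. While the stack is nonempty, pop a vertex, output it, and push its children in sorted order.

## 3. Proof of the Theorem

In this section $G$ is chordal. A vertex set $C$ is *connected* if it is nonempty and induces a connected subgraph $G[C]$. We write $N(C)$ for the set of vertices outside $C$ that have a neighbour in $C$. The first lemma is well known.

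**Lemma 1.** *If $C$ is connected and $N(C)$ is a clique, then some vertex of $C$ is adjacent to all of $N(C)$.*

*Proof.* Take a minimal connected set $D\subseteq C$ in which every vertex of $N(C)$ has a neighbour. Suppose $|D|\ge2$, and let $a,b$ be two leaves of a spanning tree of $G[D]$. Since $D\setminus\{a\}$ is connected, minimality gives a vertex $a'\in N(C)$ whose only neighbour in $D$ is $a$. Likewise some $b'\in N(C)$ has $b$ as its only neighbour in $D$. A shortest $a$–$b$ path in $G[D]$, together with $b'$ and $a'$, forms an induced cycle of length at least four. This is impossible, so $|D|=1$. ∎

**Lemma 2.** *Every vertex $x$ has the same set of earlier neighbours in $\sigma$ as in $\pi$, and this set $P(x)$ is a clique. In particular, $\sigma$ and $\pi$ order every clique in the same way.*

*Proof.* Call a connected set $C$ *good* if $N(C)$ is a clique and both searches visit all of $N(C)$ before any vertex of $C$. The components of $G$ are good. It therefore suffices to prove the claim for the vertices of a good set $C$, which we do by induction on $|C|$.

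Let $h$ be the $\rho$-last of the vertices of $C$ that are adjacent to all of $N(C)$. It exists by Lemma 1. When either search is about to enter $C$ for the first time, the label of each $x\in C$ is its set of neighbours in $N(C)$. So every other vertex of $C$ either has a label properly contained in that of $h$, or has the same label and is earlier in $\rho$. Thus $h$ beats them all, and both searches enter $C$ at $h$. In both orders, the earlier neighbours of $h$ form the clique $N(C)$.

Every other vertex of $C$ lies in a component $D$ of $G[C\setminus\{h\}]$. The set $N(D)$ is contained in the clique $N(C)\cup\{h\}$, which both searches visit before entering $D$. So $D$ is good, and the induction hypothesis applies. ∎

**Correctness.** Run Step 3 alongside LexDFS$^+(\rho)$. Call an unvisited vertex $x$ *ready* if all of $P(x)$ has been visited. By Lemma 2, every vertex is ready when its turn comes, and the label of a ready vertex $x$ is exactly $P(x)$. We prove the following invariant.

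> *The output so far is the sequence of vertices visited so far. The stack holds exactly the ready vertices, and each beats all those below it.*

Initially the ready vertices are those with $P(x)=\emptyset$. They are pushed in the order $\rho$, so the invariant holds.

Assume the invariant, and let $v$ be the vertex that LexDFS$^+(\rho)$ visits next. It is ready and beats all other unvisited vertices. Hence it is on top of the stack, and the algorithm outputs it. The vertices left on the stack keep their labels, so they remain correctly ordered. Three facts restore the invariant.

- *The newly ready vertices are the children of $v$.* A vertex $x$ becomes ready now exactly if $v$ is the $\sigma$-last vertex of $P(x)$. Since $P(x)$ is a clique, its $\sigma$-last vertex is its $\pi$-last vertex.
- *They beat the vertices left on the stack.* Their labels contain the last visited vertex $v$, and the labels of the vertices left on the stack do not.
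- *They are pushed in the correct order.* If $x$ is a child of $v$, every vertex of $P(x)\setminus\{v\}$ is an earlier neighbour of $v$. So the labels of all the children are subsets of the clique $P(v)\cup\{v\}$. On this clique $\pi$ and $\sigma$ agree, so Step 2 compares the children exactly as LexDFS$^+(\rho)$ does.

Hence the algorithm outputs $\sigma$.

**Running time.** Steps 1 and 2 are standard partition refinement [5], which we recall for completeness. First sort all adjacency lists by $\rho$: scan the vertices in the order $\rho$ and append each to the new lists of its neighbours.

Keep the vertices in a list divided into consecutive classes, starting with a single class in the order $\rho$. To *refine* by a set $X$, given in the order $\rho$, replace each class $Q$ that meets $X$ by $Q\setminus X$ followed by $Q\cap X$, dropping empty classes. With doubly linked lists, we do this by moving the elements of $X$ one at a time. It takes time $O(1+|X|)$ and keeps each class sorted by $\rho$. Two vertices are thus ordered by the first refinement that separates them, and by $\rho$ if none does.

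For Step 1, repeatedly remove the last vertex of the list, visit it, and refine by its unvisited neighbours. For Step 2, start afresh and, for each vertex $u$ from last to first in $\pi$, refine by the set of neighbours that follow $u$ in $\pi$. Each of these steps reads every adjacency list once. One scan of the sorted list then gives the sorted lists of children, and Step 3 pushes and pops each vertex once. The total time is $O(n+m)$, which proves the Theorem. ∎

*Sources of the ideas.* The clique assertion in Lemma 2 is the classical perfect elimination property of the two searches [9, 4]. Studying a search through the components of the unvisited graph goes back to Shier [10] and is also used in [3, 1]. Step 3 is Kahn's topological sort [6] with a stack.

*Example.* For the graph in Figure 1 of [1] and $\rho=(a,b,\dots,j,s)$, Step 1 gives the following table, which also lists all the edges.

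| $x$, in the order $\pi$ | $s$ | $d$ | $c$ | $b$ | $a$ | $h$ | $g$ | $f$ | $e$ | $j$ | $i$ |
|---|---|---|---|---|---|---|---|---|---|---|---|
| $P(x)$, latest first | $\emptyset$ | $s$ | $ds$ | $cs$ | $bcs$ | $cd$ | $hc$ | $gc$ | $gc$ | $gh$ | $jg$ |

Only $c$ and $g$ have several children. Step 2 sorts these as $b,h$ and as $e,f,j$. Step 3 outputs $s,d,c,h,g,j,i,f,e,b,a$.

## 4. Consequences

The two corollaries that [1] draws from the Theorem follow as they do there.

**Corollary.** *The algorithm can produce every LexDFS order of a chordal graph, and LexDFS orders of chordal graphs can be recognized in time $O(n+m)$.*

*Proof.* Let $\tau$ be an order of $V$ and let $\rho$ be its reverse. If $\tau$ is a LexDFS order, then after each prefix its next vertex has a largest label and is the $\rho$-last unvisited vertex. Hence $\tau$ is a LexDFS order if and only if it equals the LexDFS$^+(\rho)$ order. ∎

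The *last-in tree* of a search of a connected graph is rooted at the first vertex and joins every other vertex to its latest earlier neighbour. The conclusion of [1] asks whether only chordal graphs have the same rooted last-in trees for LexBFS and LexDFS. The two lemmas lead to a short affirmative answer. Here we use two known facts: LexDFS is a depth-first search [4], and every edge of the graph joins an ancestor and a descendant in the last-in tree of a depth-first search [11].

**Proposition.** *A connected graph $G$ is chordal if and only if LexBFS and LexDFS have the same set of rooted last-in trees on $G$.*

*Proof.* Suppose $G$ is chordal. As in the Corollary, every order of either search arises from some $\rho$. By Lemma 2, the other search with the same $\rho$ has the same last-in tree.

Suppose $G$ is not chordal. In any order, the last vertex of an induced cycle of length at least four has two nonadjacent earlier neighbours, so the conclusion of Lemma 2 fails. Its proof used chordality only through Lemma 1. Hence there is a connected set $C$ such that $K=N(C)$ is a clique and no vertex of $C$ is adjacent to all of $K$. Let $A\subsetneq K$ be inclusion-maximal among the sets $N(x)\cap K$ with $x\in C$.

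Run a LexBFS that visits first $A$ and then $K\setminus A$, which is allowed because $K$ is a clique. Let $T$ be its last-in tree. Let $k\notin A$ be the last vertex of $K$ that it visits, and $x$ the first vertex of $C$. When $x$ is chosen, some vertex of $C$ has label $A$, and any label not containing $A$ is smaller than that. By maximality, $x$ has label exactly $A$. So all proper ancestors of $x$ lie in the prefix $A$, and $x$ is outside the subtree $T_k$ rooted at $k$.

A path from $k$ to $x$ through $C$ therefore has an edge $yz$ with $y$ in $T_k$ and $z\in C$ outside $T_k$. The vertex $z$ is not a descendant of $y$. Nor is it an ancestor of $y$, since it would then be an ancestor of $k$, yet it is visited after $k$. So $T$ is not the last-in tree of any depth-first search. ∎

## References

1. J. Beisegel, E. Köhler, R. Scheffler and M. Strehler. Linear time LexDFS on chordal graphs. *ESA 2020*, LIPIcs 173, 13:1–13:13. We refer to the version arXiv:2005.03523.
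2. J. Beisegel, C. Denkert, E. Köhler, M. Krnc, N. Pivač, R. Scheffler and M. Strehler. The recognition problem of graph search trees. *SIAM J. Discrete Math.* 35 (2021). doi:10.1137/20M1313301.
3. A. Berry, R. Krueger and G. Simonet. Maximal label search algorithms to compute perfect and minimal elimination orderings. *SIAM J. Discrete Math.* 23 (2009), 428–446.
4. D. G. Corneil and R. M. Krueger. A unified view of graph searching. *SIAM J. Discrete Math.* 22 (2008), 1259–1276.
5. M. Habib, R. McConnell, C. Paul and L. Viennot. Lex-BFS and partition refinement, with applications to transitive orientation, interval graph recognition and consecutive ones testing. *Theoret. Comput. Sci.* 234 (2000), 59–84.
6. A. B. Kahn. Topological sorting of large networks. *Comm. ACM* 5 (1962), 558–562.
7. E. Köhler and L. Mouatadid. Linear time LexDFS on cocomparability graphs. *SWAT 2014*, LNCS 8503, 319–330.
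8. R. M. Krueger. *Graph Searching*. PhD thesis, University of Toronto, 2005.
9. D. J. Rose, R. E. Tarjan and G. S. Lueker. Algorithmic aspects of vertex elimination on graphs. *SIAM J. Comput.* 5 (1976), 266–283.
10. D. R. Shier. Some aspects of perfect elimination orderings in chordal graphs. *Discrete Appl. Math.* 7 (1984), 325–331.
11. R. Tarjan. Depth-first search and linear graph algorithms. *SIAM J. Comput.* 1 (1972), 146–160.
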